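\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\title{The canonical dissection of a non-degenerate generalised complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the Cort\'es--David classification of non-degenerate
generalised complex structures $\mathcal J$ on transitive Courant algebroids $E\to M$.
It is shown that the subbundle $\mathcal J(T^*M)$ determines a canonical dissection
$E\cong TM\oplus T^*M\oplus\mathcal G$, which is untwisted and in which $\mathcal J$ is
already in normal form. The remaining integrability conditions are read off from the
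action of Hamiltonian vector fields. The classification by a symplectic form and a
representation of $\pi_1(M)$ follows. The argument starts from the axioms of a Courant
algebroid and is valid in any signature.

\medskip\noindent
{\it MSc classification:} 53D18 (Generalized geometry \`a la Hitchin); 53D17 (Poisson manifolds)
\end{abstract}

\tableofcontents

\section{Introduction}

Symplectic forms are among the basic examples of generalised complex structures in the
sense of Hitchin \cite{H}. On an exact Courant algebroid they account, up to isomorphism,
for all structures whose Poisson tensor is invertible, see \cite{gualtieri-annals,crainic}.
Such structures are called non-degenerate.

A transitive Courant algebroid $E\to M$ involves in addition a bundle $\mathcal G$ of
quadratic Lie algebras. After the choice of a dissection
$E\cong TM\oplus T^*M\oplus\mathcal G$, its bracket is described by a connection $\nabla$
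on $\mathcal G$, a $\mathcal G$-valued $2$-form $R$ and a $3$-form $H$ \cite{chen}.

Recently, Cort\'es and David found a normal form for non-degenerate generalised complex
structures in this setting and deduced the following classification
\cite[Theorems 12 and 14]{components}.

\medskip\noindent
{\bf Theorem} {\it Fix a connected symplectic manifold $(M,\omega)$ and a quadratic Lie
algebra $(\mathfrak g,\langle\cdot,\cdot\rangle_{\mathfrak g})$. Up to isomorphism, the
non-degenerate generalised complex structures with symplectic form $\omega$ on transitive
Courant algebroids over $M$ of fiber type
$(\mathfrak g,\langle\cdot,\cdot\rangle_{\mathfrak g})$ correspond naturally and
bijectively to the pairs formed by an integrable skew-symmetric complex structure
$J_{\mathfrak g}$ on $\mathfrak g$ and a homomorphism
$\rho:\pi_1(M)\to\mathrm{Aut}(\mathfrak g,\langle\cdot,\cdot\rangle_{\mathfrak g},J_{\mathfrak g})$.}

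\medskip\noindent
Their proof starts from an arbitrary dissection. It solves the algebraic equations for the
six components of the structure $\mathcal J$, converts the components into the data
$(W,\mathcal D,\sigma,\varepsilon)$ of \cite{darboux}, applies the integrability criterion
\cite[Proposition 35]{darboux}, and then removes $R$ and $H$ using the transformation
rules for a change of dissection.

In this article we avoid all four steps by letting $\mathcal J$ determine the dissection.
Non-degeneracy says exactly that $\mathcal J(T^*M)$ is a complement to the kernel of the
anchor, and we use it as the summand $TM$. Neither the existence of dissections nor any
result of \cite{components,darboux} is needed.

Section \ref{prelim:sec} contains the definitions and their first consequences.

In Section \ref{dissection:sec} we show that $\mathcal J$ is block diagonal in the
resulting decomposition (Lemma \ref{linear:lem}) and that the decomposition is an
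untwisted dissection (Proposition \ref{untwisted:prop}). The reason is that
$\mathcal J(T^*M)$ is closed under the bracket, which takes one line to check. For exact
Courant algebroids this fact is due to Gualtieri, who proved that $e^{t\mathcal J}(T^*M)$
is a Dirac structure for all $t$ \cite[Section 3.4]{gualtieri-annals}. The splitting of an
exact Courant algebroid induced by a generalised metric \cite[Section 3]{branes} is a
familiar analogue of our decomposition.

Finally, in Section \ref{class:sec} we characterise the integrable block diagonal
structures (Proposition \ref{integr:prop}). Here we borrow from the exact case the
observation that the sections $\mathcal J df$ act as symmetries of $\mathcal J$, see
\cite[Section 3.3]{gualtieri-annals} and \cite[Proposition 6]{lectures}. Since the
dissection is canonical, every isomorphism respects it, and we obtain the normal form
(Theorem \ref{normal:thm}) and the above classification (Theorem \ref{class:thm}).

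\section{Preliminary material}
\label{prelim:sec}

We use the normalisations of \cite{components}.

\begin{notation}{\rm
The manifold $M$ is connected and $\mathbb TM=TM\oplus T^*M$. Scalar products are
non-degenerate, of any signature. The letters $f$; $X,Y$; $\xi,\eta$; $u,v,w$ and $r,s$
stand for functions, vector fields, $1$-forms, sections of $E$ and sections of
$\mathcal G$, respectively. A $2$-form $\omega$ is identified with the map
$X\mapsto i_X\omega$.}
\end{notation}

A Courant algebroid is a vector bundle $E\to M$ with a scalar product, an anchor
$\pi:E\to TM$ and an $\mathbb R$-bilinear (Dorfman) bracket on $\Gamma(E)$ such that
\begin{align}
&[u,[v,w]]=[[u,v],w]+[v,[u,w]],\tag{C1}\label{C1}\\
&\pi(u)\langle v,w\rangle=\langle[u,v],w\rangle+\langle v,[u,w]\rangle,\tag{C2}\label{C2}\\
&\langle[u,v]+[v,u],w\rangle=\pi(w)\langle u,v\rangle,\tag{C3}\label{C3}\\
&[u,fv]=f[u,v]+\pi(u)(f)\,v,\qquad \pi[u,v]=\mathcal L_{\pi u}(\pi v).\tag{C4}\label{C4}
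\end{align}
We always assume that $E$ is transitive, i.e.\ that $\pi$ is surjective. Then $T^*M$
embeds in $E$ by
\begin{equation}\label{embed:eq}
\langle\xi,u\rangle=\tfrac12\,\xi(\pi u),
\end{equation}
we have $(T^*M)^\perp=\ker\pi$, and \eqref{C3} becomes
$[u,v]+[v,u]=2d\langle u,v\rangle$. Applying $\pi$ to this relation gives $\pi(df)=0$,
because every function is locally of the form $\langle u,v\rangle$. So $T^*M$ lies in
$\ker\pi$ and is isotropic. Moreover,
\begin{equation}\label{ideal:eq}
[u,\xi]=\mathcal L_{\pi u}\xi,\qquad [\xi,u]=-i_{\pi u}d\xi .
\end{equation}
Indeed, \eqref{C2} and \eqref{C4} give
$2\langle[u,\xi],v\rangle=\pi(u)(\xi(\pi v))-\xi(\mathcal L_{\pi u}\pi v)$, which is the
first relation, and the second then follows from \eqref{C3}.

The scalar product and the bracket therefore descend to $\ker\pi/T^*M$. By the axioms,
the induced bracket is skew-symmetric and $C^\infty(M)$-bilinear, satisfies the Jacobi
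identity and leaves the scalar product invariant. This is the bundle of quadratic Lie
algebras of $E$. We say that $E$ has fiber type
$(\mathfrak g,\langle\cdot,\cdot\rangle_{\mathfrak g})$ if the fibers of this bundle are
isomorphic to $(\mathfrak g,\langle\cdot,\cdot\rangle_{\mathfrak g})$.

A flat bundle of quadratic Lie algebras is a bundle
$(\mathcal G,[\cdot,\cdot]_{\mathcal G},\langle\cdot,\cdot\rangle_{\mathcal G})$ of
quadratic Lie algebras with a flat connection $\nabla$ for which both tensors are
parallel. It defines the untwisted Courant algebroid $\mathbb TM\oplus\mathcal G$, whose
anchor is the projection to $TM$, whose scalar product is
\begin{equation}\label{metric:eq}
\langle X+\xi+r,Y+\eta+s\rangle=\tfrac12(\xi(Y)+\eta(X))+\langle r,s\rangle_{\mathcal G},
\end{equation}
and whose bracket is determined by \eqref{C3}, \eqref{ideal:eq} and
\begin{equation}\label{untwisted:eq}
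[X,Y]=\mathcal L_XY,\qquad [X,r]=\nabla_Xr,\qquad
[r,s]=2\langle\nabla r,s\rangle_{\mathcal G}+[r,s]_{\mathcal G}.
\end{equation}
This is the case $R=0$, $H=0$ of the standard Courant algebroids of \cite{chen}. In a
parallel trivialisation over $U\subset M$, it is the product of $\mathbb TU$ with a
quadratic Lie algebra, regarded as a Courant algebroid over a point. Its bundle of
quadratic Lie algebras is $\mathcal G$.

A generalised almost complex structure is a skew-symmetric
$\mathcal J\in\Gamma(\mathrm{End}\,E)$ with $\mathcal J^2=-\mathrm{Id}$; in particular,
$\mathcal J$ is orthogonal. It is integrable, or a generalised complex structure, if
\[
N(u,v):=[\mathcal Ju,\mathcal Jv]-[u,v]-\mathcal J([\mathcal Ju,v]+[u,\mathcal Jv])
\]
vanishes identically. By \eqref{C4}, $N$ is $C^\infty(M)$-linear in $v$, and by
\eqref{C3} it is skew-symmetric. Hence it is a tensor. Directly from its definition,
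\begin{equation}\label{antilinear:eq}
N(\mathcal Ju,v)=N(u,\mathcal Jv)=-\mathcal JN(u,v).
\end{equation}
Integrability of a complex structure on a Lie algebra is defined by the same formula; it
means that the $(1,0)$-space is a subalgebra. A non-degenerate $2$-form $\omega$ defines
the generalised almost complex structure
$\mathcal J_\omega(X+\xi)=-\omega^{-1}\xi+\omega X$ on $\mathbb TM$.

An equivalence $I:(E,\mathcal J)\to(E',\mathcal J')$ is a fiberwise linear diffeomorphism
covering a diffeomorphism $\varphi$ of $M$, which preserves scalar products and brackets
and satisfies $\pi'I=d\varphi\circ\pi$ and $I\mathcal J=\mathcal J'I$. It is an
isomorphism if $\varphi=\mathrm{Id}$.

\section{The canonical dissection}
\label{dissection:sec}

Let $\mathcal J$ be a generalised almost complex structure on a transitive Courant
algebroid $E\to M$. The map $B:=\pi\circ\mathcal J|_{T^*M}:T^*M\to TM$ is skew-symmetric,
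since $\eta(B\xi)=2\langle\eta,\mathcal J\xi\rangle$.

\begin{defn}
If $B$ is invertible, we say that $\mathcal J$ is non-degenerate, with underlying
$2$-form $\omega:=-B^{-1}$.
\end{defn}

Assume that $\mathcal J$ is non-degenerate and put
\[
S:=\mathcal J(T^*M),\qquad \mathcal G:=(S+T^*M)^\perp .
\]
The anchor maps $S$ isomorphically onto $TM$. From now on we identify $S$ with $TM$ in
this way.

\begin{lem}\label{linear:lem}
We have
\begin{equation}\label{dissection:eq}
E=S\oplus T^*M\oplus\mathcal G=\mathbb TM\oplus\mathcal G .
\end{equation}
In this decomposition the anchor is the projection to $TM$, the scalar product is
\eqref{metric:eq} with
$\langle\cdot,\cdot\rangle_{\mathcal G}:=\langle\cdot,\cdot\rangle|_{\mathcal G}$, and
$\mathcal J=\mathcal J_\omega\oplus A$, where $A:=\mathcal J|_{\mathcal G}$.
\end{lem}

\begin{proof}
The anchor is injective on $S$ and zero on $T^*M$, so $S\cap T^*M=0$. As $\mathcal J$ is
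orthogonal, $S$ is isotropic. Together with \eqref{embed:eq}, this shows that the scalar
product on $S\oplus T^*M$ is that of $\mathbb TM$. In particular it is non-degenerate,
which gives \eqref{dissection:eq} and \eqref{metric:eq}. The anchor vanishes on
$\mathcal G\subset(T^*M)^\perp$. Finally, $\mathcal J$ exchanges $T^*M$ and $S$, and hence
preserves $\mathcal G$. Under $S=TM$ we have $\mathcal J\xi=B\xi=-\omega^{-1}\xi$, and
$\mathcal J^2=-\mathrm{Id}$ then forces $\mathcal JX=\omega X$.
\end{proof}

Since $\ker\pi=T^*M\oplus\mathcal G$, we may identify $\mathcal G$ with the bundle of
quadratic Lie algebras of $E$. Then $[r,s]_{\mathcal G}$ is the $\mathcal G$-component of
$[r,s]$.

\begin{prop}\label{untwisted:prop}
If $\mathcal J$ is integrable, then $\nabla_Xr:=[X,r]$ makes $\mathcal G$ a flat bundle of
quadratic Lie algebras, and \eqref{dissection:eq} identifies $E$ with the corresponding
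untwisted Courant algebroid.
\end{prop}

\begin{proof}
By \eqref{ideal:eq}, any bracket involving a $1$-form is a $1$-form, and $[\xi,\eta]=0$.
So $N(\xi,\eta)=0$ reads
\begin{equation}\label{key:eq}
[\mathcal J\xi,\mathcal J\eta]=\mathcal J([\mathcal J\xi,\eta]+[\xi,\mathcal J\eta])\in\Gamma(S).
\end{equation}
Thus $\Gamma(S)$ is closed under the bracket, and $[X,Y]=\mathcal L_XY$ by \eqref{C4}.

The operator $[X,\cdot\,]$ now preserves $\Gamma(S)$ and $\Gamma(T^*M)$. By \eqref{C2} it
also preserves the sections of their orthogonal complement $\mathcal G$. The expression
$\nabla_Xr=[X,r]=-[r,X]$ satisfies the Leibniz rule in $r$ and is $C^\infty(M)$-linear in
$X$, by \eqref{C4} and $\pi r=0$. So $\nabla$ is a connection on $\mathcal G$. It is flat
by \eqref{C1} applied to $(X,Y,r)$. It preserves $\langle\cdot,\cdot\rangle_{\mathcal G}$
by \eqref{C2} applied to $(X,r,s)$, and $[\cdot,\cdot]_{\mathcal G}$ by the
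$\mathcal G$-component of \eqref{C1} applied to $(X,r,s)$.

Lastly, $\pi[r,s]=0$, so $[r,s]=\alpha+[r,s]_{\mathcal G}$ for a $1$-form $\alpha$. By
\eqref{C2},
\[
\tfrac12\alpha(X)=\langle[r,s],X\rangle=-\langle s,[r,X]\rangle
=\langle\nabla_Xr,s\rangle_{\mathcal G}.
\]
All three relations \eqref{untwisted:eq} are established.
\end{proof}

\section{Normal form and classification}
\label{class:sec}

We first determine which of the structures $\mathcal J_\omega\oplus A$ are integrable.

\begin{prop}\label{integr:prop}
Let $\mathbb TM\oplus\mathcal G$ be an untwisted Courant algebroid, $\omega$ a
non-degenerate $2$-form and $A$ a field of skew-symmetric complex structures on
$\mathcal G$. The following conditions are together equivalent to the integrability of
$\mathcal J=\mathcal J_\omega\oplus A$:
\begin{enumerate}
\item $d\omega=0$;
\item $\nabla A=0$;
\item $A_p$ is integrable on the Lie algebra $\mathcal G_p$, for every $p\in M$.
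\end{enumerate}
\end{prop}

\begin{proof}
Recall that $N$ is a skew-symmetric tensor satisfying \eqref{antilinear:eq}, and that
$\mathcal J$ exchanges $TM$ and $T^*M$. Hence $N=0$ if and only if all the expressions
$N(df,Y)$, $N(df,r)$ and $N(r,s)$ vanish.

Let $X:=\mathcal Jdf$ be the Hamiltonian vector field of $f$, so that $i_X\omega=-df$. As
$[df,\cdot\,]=0$ by \eqref{ideal:eq}, we have
$N(df,u)=[X,\mathcal Ju]-\mathcal J[X,u]$. The operator $[X,\cdot\,]$ is $\mathcal L_X$ on
$\mathbb TM$ and $\nabla_X$ on $\mathcal G$. Therefore
\[
N(df,Y)=i_Y\mathcal L_X\omega=i_Yi_Xd\omega,\qquad N(df,r)=(\nabla_XA)r .
\]
Every tangent vector is a value of some Hamiltonian vector field, so these expressions
vanish identically if and only if conditions 1 and 2 hold.

Assuming condition 2, we evaluate the tensor $N(r,s)$ on local parallel sections $r,s$.
Then $Ar$ and $As$ are parallel too, and by \eqref{untwisted:eq} every bracket in $N(r,s)$
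reduces to $[\cdot,\cdot]_{\mathcal G}$. Thus the vanishing of $N(r,s)$ is condition 3.
\end{proof}

We call $(\mathbb TM\oplus\mathcal G,\mathcal J_\omega\oplus A)$ a normal form if it
satisfies the three conditions. A normal form is non-degenerate, with underlying $2$-form
$\omega$. The next theorem contains \cite[Theorem 12]{components}.

\begin{thm}\label{normal:thm}
i) A non-degenerate generalised complex structure $\mathcal J$ on a transitive Courant
algebroid is canonically isomorphic to a normal form $\mathcal J_\omega\oplus A$, where
$\omega=-B^{-1}$.

ii) The equivalences between normal forms
$(\mathbb TM\oplus\mathcal G,\mathcal J_\omega\oplus A)$ and
$(\mathbb TM\oplus\mathcal G',\mathcal J_{\omega'}\oplus A')$ are exactly the maps
\begin{equation}\label{diag:eq}
I(X+\xi+r)=d\varphi(X)+\xi\circ(d\varphi)^{-1}+Kr,
\end{equation}
where $\varphi$ is a diffeomorphism with $\varphi^*\omega'=\omega$ and
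$K:\mathcal G\to\mathcal G'$ is a fiberwise isomorphism of quadratic Lie algebras which
covers $\varphi$, preserves the connections and satisfies $KA=A'K$.

In particular, isomorphic structures have the same symplectic form, and equivalent
structures have symplectic forms related by a diffeomorphism.
\end{thm}

\begin{proof}
i) Combine Lemma \ref{linear:lem} with Propositions \ref{untwisted:prop} and
\ref{integr:prop}.

ii) Let $I$ be an equivalence covering $\varphi$. It is compatible with the anchors and
scalar products, so \eqref{embed:eq} gives $I\xi=\xi\circ(d\varphi)^{-1}$. It intertwines
the generalised complex structures, so it maps $TM=\mathcal J_\omega(T^*M)$ onto
$\mathcal J_{\omega'}(T^*M)=TM$. Comparing anchors, it equals $d\varphi$ there. Being
orthogonal, it then maps $\mathcal G=(\mathbb TM)^\perp$ onto $\mathcal G'$. Hence $I$ has
the shape \eqref{diag:eq}.

A map of this shape intertwines the generalised complex structures if and only if
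$\varphi^*\omega'=\omega$ and $KA=A'K$. By \eqref{metric:eq} and \eqref{untwisted:eq}, it
preserves the scalar products and Dorfman brackets if and only if $K$ preserves the scalar
products, connections and Lie brackets.
\end{proof}

To pass to representations, fix $p\in M$ and write $\pi_1(M)=\pi_1(M,p)$. We use two
standard facts on flat vector bundles, see e.g.\ \cite[Chapter I, \S 2]{K}.
\begin{enumerate}
\item[(a)] A representation $\rho$ of $\pi_1(M)$ on a vector space $V$ is the holonomy
representation of the flat bundle $\widetilde M\times_\rho V$, where $\widetilde M$ is the
universal cover.
\item[(b)] Evaluation at $p$ identifies the parallel sections of a flat bundle with the
holonomy-invariant vectors in its fiber at $p$.
\end{enumerate}
Two pairs $(J_{\mathfrak g},\rho)$ and $(J'_{\mathfrak g},\rho')$ as in the introduction
are called isomorphic if there is
$\phi\in\mathrm{Aut}(\mathfrak g,\langle\cdot,\cdot\rangle_{\mathfrak g})$ with
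$J'_{\mathfrak g}=\phi J_{\mathfrak g}\phi^{-1}$ and
$\rho'(\gamma)=\phi\rho(\gamma)\phi^{-1}$ for all $\gamma\in\pi_1(M)$.

\begin{thm}\label{class:thm}
Fix a symplectic manifold $(M,\omega)$ and a quadratic Lie algebra
$(\mathfrak g,\langle\cdot,\cdot\rangle_{\mathfrak g})$. Consider the pairs
$(J_{\mathfrak g},\rho)$ formed by an integrable skew-symmetric complex structure on
$\mathfrak g$ and a homomorphism
$\rho:\pi_1(M)\to\mathrm{Aut}(\mathfrak g,\langle\cdot,\cdot\rangle_{\mathfrak g},J_{\mathfrak g})$.
The assignment
\[
(J_{\mathfrak g},\rho)\longmapsto
\bigl(\mathbb TM\oplus(\widetilde M\times_\rho\mathfrak g),\ \mathcal J_\omega\oplus A\bigr),
\]
where $A$ is the parallel field with $A_p=J_{\mathfrak g}$, induces a bijection from the
isomorphism classes of such pairs onto the isomorphism classes of non-degenerate
generalised complex structures with symplectic form $\omega$ on transitive Courant
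algebroids over $M$ of fiber type $(\mathfrak g,\langle\cdot,\cdot\rangle_{\mathfrak g})$.
\end{thm}

\begin{proof}
By Proposition \ref{integr:prop} and Theorem \ref{normal:thm} with $\varphi=\mathrm{Id}$,
the latter classes are the isomorphism classes of triples $(\mathcal G,\nabla,A)$, where
$(\mathcal G,\nabla)$ is a flat bundle of quadratic Lie algebras with fibers isomorphic to
$(\mathfrak g,\langle\cdot,\cdot\rangle_{\mathfrak g})$ and $A$ is a parallel field of
integrable skew-symmetric complex structures.

Given a triple, choose an isomorphism of quadratic Lie algebras
$\mathcal G_p\cong\mathfrak g$. Let $J_{\mathfrak g}:=A_p$ and let $\rho$ be the holonomy
representation. By (b), $\rho$ preserves the bracket, the scalar product and
$J_{\mathfrak g}$. Another choice of isomorphism yields an isomorphic pair. By (a) and (b),
every pair arises in this way, from $\mathcal G=\widetilde M\times_\rho\mathfrak g$.

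By (b) applied to $\mathrm{Hom}(\mathcal G,\mathcal G')$, a parallel bundle map $K$ between
two triples is the same as a linear map $K_p$ intertwining $\rho$ and $\rho'$. The map $K$
is invertible and preserves the brackets, scalar products and complex structures if and
only if $K_p$ does, because all these tensors are parallel. Hence two triples are
isomorphic exactly when their pairs are.
\end{proof}

\begin{rem}{\rm
In an arbitrary dissection, $\mathcal J\xi=B\xi-J^*\xi+\nu\xi$ in the notation of
\cite{components}, so the element of $S$ over $X$ is $X-J^*B^{-1}X+\nu B^{-1}X$. This
expression occurs in the proof of \cite[Proposition 10]{components}, as the real part of an
auxiliary section $\tilde\sigma(X)$ of the $(1,0)$-bundle. In the canonical dissection the
components $J$ and $\nu$ vanish. The two differential equations listed as conditions 4
and 5 in that proposition then become $R=0$ and $H=0$, and these are expressed by the
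single relation \eqref{key:eq}.}
\end{rem}

\end{document}
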